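\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}

\newtheorem{claimlabelled}{Claim}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof that Convex or Twisted Subgraphs Are Unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Suk and Zeng proved that in any complete simple topological graph on $n$ vertices, some $(\log n)^{1/4-o(1)}$ vertices induce, up to weak isomorphism, a convex or a twisted graph. We give a short, self-contained proof of their theorem, which also raises the bound to $\Omega((\log n/\log\log n)^{1/3})$. It uses only the pigeonhole principle and the two simple drawings of $K_4$.

\keywords{Topological graph \and Unavoidable patterns \and Rotation system.}
\end{abstract}

\section{Introduction}

In a \emph{topological graph}, the vertices are points of the plane, and each edge is a Jordan arc that joins its two endpoints and avoids all other vertices. Such a graph is \emph{simple} if any two edges have at most one point in common, and this point is a shared endpoint or a proper crossing. Two simple topological graphs are \emph{weakly isomorphic} if some isomorphism of the underlying graphs preserves both crossing and non-crossing pairs of edges.

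Two complete simple topological graphs on $m$ vertices play a special role. Each has an ordering $\prec$ of its vertices in which any four vertices $a\prec b\prec c\prec d$ induce exactly one crossing. In the \emph{convex} graph $C_m$, formed by the sides and diagonals of a convex $m$-gon, the crossing is between $ac$ and $bd$. In the \emph{twisted} graph $T_m$, it is between $ad$ and $bc$. Every straight-line drawing of $K_n$ contains a copy of $C_m$ with $m=\Omega(\log n)$, by the Erd\H os--Szekeres theorem \cite{es}. Twisted graphs, on the other hand, contain no copy of $C_5$ \cite{hm}. Pach, Solymosi, and T\'oth \cite{pst} proved that one of the two patterns always occurs with $m=\Omega(\log^{1/8}n)$. To our knowledge, the best bound so far is the following one from \cite{sz}.

\begin{theorem}[Suk--Zeng]\label{old}
In any complete simple topological graph on $n$ vertices, some $m\geq(\log n)^{1/4-o(1)}$ vertices induce a subgraph weakly isomorphic to $C_m$ or $T_m$.
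\end{theorem}

We give a simpler proof, and it yields a larger exponent.

\begin{theorem}\label{main}
In any complete simple topological graph on $n\geq 4$ vertices, some
\[m=\left\lfloor\left(\frac{\log n}{4\log\log n}\right)^{1/3}\right\rfloor\]
vertices induce a subgraph weakly isomorphic to $C_m$ or $T_m$.
\end{theorem}

\noindent Constructions described in \cite{sz} show that one cannot guarantee more than $O(\log n)$ vertices.

As in \cite{pst,sz}, we order the vertices around a fixed vertex $v_0$, classify each triple by the drawing it forms with $v_0$, and select vertices greedily in the manner of Erd\H os and Rado \cite{er}. To make the selection efficient, Suk and Zeng prove that two of the four classes are transitive, color pairs by the lengths of monotone 3-uniform paths, and run many online Ramsey games at once, using two lemmas from \cite{fpss}. A further geometric argument handles the other two classes. We need none of these steps. Instead, we describe a triple by the order in which edges leave its \emph{last two} vertices. Each greedy step then only inserts one element into each of two lists, so the $j$-th step has at most $j^2$ outcomes. At the end, every selected vertex is described by two numbers, and the pigeonhole principle finishes the proof.

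The closest argument of this kind is due to Arroyo, Richter, Salazar, and Sullivan \cite{arss}, who reproved the unavoidability of $C_m$ and $T_m$ from the cyclic orders of edges at the vertices, with $n$ multiply exponential in $m$. Property~3 in Section~\ref{sec:proof} is a version of their separation step, and we arrive at the same four cyclic-order patterns as they do. The idea of speeding up the Erd\H os--Rado argument by having only polynomially many outcomes per step was used for semi-algebraic relations by Conlon, Fox, Pach, Sudakov, and Suk \cite{cfpss}.

Throughout, $\log$ is the binary logarithm, and the signs $+$ and $-$ are multiplied as $+1$ and $-1$.

\section{Rotations and Monotone Paths}

The proof of Theorem~\ref{main} uses two elementary lemmas. Let $(a,b,c,d)$ be a list of four distinct vertices of a complete simple topological graph. Give each of them the sign $+$ if its edges to the other three, taken in the order of the list, leave it in clockwise cyclic order, and the sign $-$ otherwise. Let $\sigma(a,b,c,d)$ be the list of these four signs. The first lemma is the well-known fact that such cyclic orders, or \emph{rotations}, determine the crossings (see \cite{kyncl,pt}). It contains all the topology we need, and we include a proof.

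\begin{lemma}\label{four}
The product of the four signs in $\sigma(a,b,c,d)$ is $+$. Moreover,
\begin{enumerate}
\item if $\sigma(a,b,c,d)=\pm(+,+,+,+)$, then $ac$ and $bd$ cross;
\item if $\sigma(a,b,c,d)=\pm(+,+,-,-)$, then $ad$ and $bc$ cross.
\end{enumerate}
In both cases, the four vertices induce no other crossing.
\end{lemma}

\begin{proof}
We first determine the possible drawings, ignoring the order of the list. Suppose that two edges, say $ac$ and $bd$, cross at a point $o$. Each of the other four edges is adjacent to both of them, and so crosses neither. The edge $ab$ and the arcs $oa$ and $ob$ form a Jordan curve $\gamma$. The arcs $oc$ and $od$ leave $o$ on the same side of $\gamma$ and do not meet $\gamma$ again, so $cd$ crosses $\gamma$ an even number of times. It can do so only along $ab$, and at most once. Hence $cd$ does not cross $ab$, and in the same way $bc$ does not cross $da$. Thus the cycle $abcd$ is a Jordan curve with the four arcs from $o$ on one side of it. If instead no two edges cross, then the cycle $abc$ is a Jordan curve with the three edges from $d$ on one side of it.

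Consequently, a homeomorphism of the sphere takes the drawing to a square with its diagonals, or to a triangle whose corners are joined to an interior point. This preserves all four signs or reverses all four. Up to reflection there are four labeled drawings, and the lemma can be read off from the following table, in which all cyclic orders are clockwise.
\[
\begin{array}{l|c|cccc|c}
\text{boundary} & \ \text{crossing}\ & \ \text{at }a\ & \ \text{at }b\ & \ \text{at }c\ & \ \text{at }d\ & \sigma(a,b,c,d)\\ \hline
\text{square } abcd & ac,\ bd & bcd & cda & dab & abc & \ (+,+,+,+)\\
\text{square } abdc & ad,\ bc & bdc & dca & abd & cab & \ (-,-,+,+)\\
\text{square } acbd & ab,\ cd & cbd & dac & bda & acb & \ (-,+,+,-)\\
\text{triangle } abc\ \ & \text{none} & bdc & cda & adb & abc & \ (-,+,-,+)
\end{array}
\]
\qed\end{proof}

The second lemma is a variant of the monotone subsequence theorem \cite{es}. Its proof uses the labeling method of Seidenberg \cite{seid}; see \cite{kstz} for a similar use of this method for bipartite drawings.

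\begin{lemma}\label{numbers}
Let $m_1,m_2$ be positive integers and $t=m_1m_2(m_1+m_2)$. Given distinct integers $p_1,\dots,p_t$ and non-integer reals $q_1,\dots,q_t$, color each pair of indices $i<j$ by
\[\big(\sgn(q_j-p_i),\ \sgn(p_j-p_i)\big).\]
Then there are a color $(y,z)$ and a set $J$ of indices, all of whose pairs have this color, such that $|J|=m_1$ if $y=+$, and $|J|=m_2$ if $y=-$.
\end{lemma}

\begin{proof}
Let $i<j<k$. If $\{i,j\}$ and $\{j,k\}$ have color $(+,+)$, then so does $\{i,k\}$, because $p_i<p_j<\min(p_k,q_k)$. The same holds for $(-,-)$. So a monotone path in one of these two colors, that is, an increasing sequence of indices whose consecutive pairs have that color, has all its pairs in that color.

Label $j$ with $(\alpha_j,\beta_j)$, the largest numbers of indices on a monotone path ending at $j$ in color $(+,+)$ and in color $(-,-)$, respectively. We are done unless $\alpha_j<m_1$ and $\beta_j<m_2$ for all $j$, in which case some $m_1+m_2$ indices share a label. No pair $i<j$ of them has color $(+,+)$ or $(-,-)$, so $p_i$ lies between $p_j$ and $q_j$. Among these indices, either $m_1$ satisfy $p_j<q_j$, and all their pairs have color $(+,-)$, or $m_2$ satisfy $q_j<p_j$, and all their pairs have color $(-,+)$.
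\qed\end{proof}

\section{Convex Subgraph or Twisted Subgraph}\label{sec:proof}

We establish Theorem~\ref{main} in an asymmetric form.

\begin{theorem}\label{main2}
Let $m_1,m_2$ be positive integers and $t=m_1m_2(m_1+m_2)$. Any complete simple topological graph on $n>t^{2t}$ vertices has a subgraph weakly isomorphic to $C_{m_1}$ or $T_{m_2}$.
\end{theorem}

\noindent To deduce Theorem~\ref{main}, assume $m\geq 1$ and take $m_1=m_2=m$. Then $t=2m^3\leq\log n/(2\log\log n)$, which gives $2t\log t<\log n$.

\begin{proof}
Fix any vertex $v_0$. Let $\prec$ order the other vertices as their edges leave $v_0$ clockwise, starting anywhere. For each $v\neq v_0$, let $<_v$ order the vertices other than $v_0$ and $v$ as their edges leave $v$ clockwise, starting from the edge $vv_0$.

We construct vertices $u_1\prec\dots\prec u_t$ and sets $S_0\supset S_1\supset\dots\supset S_t$, where $S_0$ consists of all vertices but $v_0$, the vertex $u_j$ is the $\prec$-first element of $S_{j-1}$, and $u_j\notin S_j$. Each $S_j$ will have the following properties, which hold trivially for $j=0$.
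\begin{enumerate}
\item We have $|S_j|\geq t^{2(t-j)}$.
\item The orders $<_v$ with $v\in S_j$ all agree on $\{u_1,\dots,u_j\}$.
\item For each $i<j$, the relation $u_i<_{u_j}v$ holds for all $v\in S_j$ or for none.
\end{enumerate}
Given $S_{j-1}$, record two positions for each $v\in S_{j-1}\setminus\{u_j\}$: that of $u_j$ among $u_1,\dots,u_{j-1}$ in the order $<_v$, and that of $v$ among $u_1,\dots,u_{j-1}$ in the order $<_{u_j}$. There are at most $j^2\leq t^2$ possible records. Let $S_j$ be a largest set of vertices with the same record. Then
\[|S_j|\geq\frac{t^{2(t-j+1)}-1}{t^2}>t^{2(t-j)}-1,\]
which gives Property~1. Since the orders $<_v$ already agree on $\{u_1,\dots,u_{j-1}\}$, the first position gives Property~2. The second position gives Property~3.

\begin{claimlabelled}\label{encode}
There are distinct integers $p_1,\dots,p_t$ and non-integer reals $q_1,\dots,q_t$ such that, for all $i<j<k$,
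\[u_i<_{u_j}u_k\iff p_i<q_j\qquad\text{and}\qquad u_i<_{u_k}u_j\iff p_i<p_j.\]
\end{claimlabelled}

\begin{proof}
Pick $w\in S_t$, and let $p_i$ be the rank of $u_i$ among $u_1,\dots,u_t$ in the order $<_w$. For each $k$ we have $u_k,w\in S_{k-1}$, so by Property~2, the order $<_{u_k}$ lists $u_1,\dots,u_{k-1}$ by increasing rank. This proves the second equivalence. It also shows that, among $u_1,\dots,u_{j-1}$, those preceding $w$ in $<_{u_j}$ have smaller ranks than those following $w$. Hence we can choose a non-integer $q_j$ such that, for $i<j$, we have $u_i<_{u_j}w$ exactly when $p_i<q_j$. For $k>j$, both $u_k$ and $w$ lie in $S_j$, so Property~3 lets us replace $w$ by $u_k$.
\qed\end{proof}

Apply Lemma~\ref{numbers} to these numbers to obtain $(y,z)$ and $J$, and let $W=\{u_j:j\in J\}$. Consider any $a\prec b\prec c$ in $W$. By definition, the first sign of $\sigma(v_0,a,b,c)$ is $+$, and the other three are $+$ exactly when $b<_ac$, $a<_bc$, and $a<_cb$, respectively. By Claim~\ref{encode}, the last two signs are $y$ and $z$. By Lemma~\ref{four}, the second sign must then be $x:=yz$. Thus, for all $a\prec b\prec c$ in $W$,
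\begin{equation}\label{xyz}
b<_ac\iff x=+,\qquad a<_bc\iff y=+,\qquad a<_cb\iff z=+.
\end{equation}

\begin{claimlabelled}\label{signs}
For all $a\prec b\prec c\prec d$ in $W$, we have $\sigma(a,b,c,d)=(x,x,z,z)$.
\end{claimlabelled}

\begin{proof}
We apply (\ref{xyz}) at each of the four vertices. The order $<_a$ reads $b,c,d$ if $x=+$ and $d,c,b$ otherwise, so $a$ has sign $x$. Likewise, $d$ has sign $z$. In $<_b$, the vertex $a$ precedes both $c$ and $d$ or follows both, depending on $y$. So $b$ has sign $+$ exactly when $c<_bd$, that is, when $x=+$. In $<_c$, the vertex $d$ follows both $a$ and $b$ or precedes both. So $c$ has sign $+$ exactly when $a<_cb$, that is, when $z=+$.
\qed\end{proof}

If $y=+$, then $|W|=m_1$ and $x=z$, so by Claim~\ref{signs} and the first case of Lemma~\ref{four}, the crossings induced by $W$ are exactly those of $C_{m_1}$. If $y=-$, then $|W|=m_2$ and $x=-z$, and by the second case they are exactly those of $T_{m_2}$.
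\qed\end{proof}

\section{Concluding Remarks}

Suk and Zeng \cite{sz} obtain the conclusion of Theorem~\ref{main2} under the hypothesis $\log n>9(m_1m_2)^2\log m_1\log m_2$. Theorem~\ref{main2} contains this statement as well: for $m_1,m_2\geq 2$ we have $t\leq(m_1m_2)^2$, and therefore
\[2t\log t\leq 4(m_1m_2)^2(\log m_1+\log m_2)\leq 8(m_1m_2)^2\log m_1\log m_2.\]

The exponent $1/3$ cannot be raised by improving Lemma~\ref{numbers} alone. Take as indices the triples $(i,j,k)\in\{1,\dots,m-1\}^3$ in lexicographic order, with $p=im^2-jm-k$ and $q=im^2-jm-1/2$. A pair has color $(+,+)$, $(-,-)$, or $(+,-)$ according to whether its triples first differ in the first, second, or third coordinate. So no $m$ of these $(m-1)^3$ indices form a monochromatic set. We do not know whether Theorem~\ref{main} holds with $m=\Omega(\log n)$.

\end{document}
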